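\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Unbounded Topology of Harmonic Nodal Sets from Round Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    For all integers \(n\ge3\), \(1\le\ell\le n-2\) and \(m\ge1\), we exhibit a
    harmonic polynomial \(u\) on \(\R^n\) that has frequency at most \(3\) on the
    unit ball, has no singular zeros, and satisfies
    \begin{align*}
        b_\ell\bigl(\{u=0\}\cap B_{1/2}(0)\bigr)\ge 2m.
    \end{align*}
    This gives a short proof of Koirala's theorem that the frequency does not
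    bound the topology of a regular nodal set. The polynomial is affine in one
    variable. As a result, regularity is immediate and the cycles are graphs
    over round spheres chosen in advance.
\end{abstract}

\maketitle

\section{Introduction}

The Almgren frequency of a function \(u\not\equiv0\), harmonic near the closure of
\(B_1(0)\subset\R^n\), is
\begin{equation}\label{eq:frequency}
    \mathcal N_1(u)\coloneqq
    \frac{\int_{B_1(0)}|\nabla u|^2}{\int_{\partial B_1(0)}u^2}.
\end{equation}
On homogeneous harmonic polynomials it coincides with the degree, and it often
serves as a substitute for the degree in general. This suggests a question.

\begin{question}\label{question}
    Are the Betti numbers of \(\{u=0\}\cap B_{1/2}(0)\) bounded in terms of \(n\)
    and \(\mathcal N_1(u)\)?
\end{question}

The degree of a polynomial does bound the Betti numbers of its zero set, by the
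theorems of Milnor and Thom \cite{Milnor,Thom}. The frequency, for its part,
bounds the measure of the nodal set \cite{Lin} and the volume of its tubular
neighborhoods \cite{NV}. A bound for the Betti numbers of nodal sets was claimed
by Lin and Liu \cite{LL}. However, Koirala \cite{Koirala} showed that the answer
to Question~\ref{question} is negative, even for regular nodal sets.

This note gives a simpler proof of Koirala's theorem, in the following slightly
stronger form. Homology has coefficients in an arbitrary field \(\mathbb F\).

\begin{theorem}\label{thm:main}
    Let \(n\ge3\), \(1\le\ell\le n-2\) and \(m\ge1\) be integers. Some harmonic
    polynomial \(u_{m,\ell}\) on \(\R^n\) has the following properties:
    \begin{enumerate}[label=\textup{(\roman*)}]
        \item \(\mathcal N_1(u_{m,\ell})\le3\);
        \item \(\nabla u_{m,\ell}\ne0\) at every zero of \(u_{m,\ell}\) in
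        \(\R^n\), so all zeros have vanishing order \(1\);
        \item \(b_\ell\bigl(\{u_{m,\ell}=0\}\cap B_{1/2}(0)\bigr)\ge2m\).
    \end{enumerate}
\end{theorem}

The only earlier proof we know is that of \cite{Koirala}. It uses the functions
\(|X|^2-\ell y^2+\eta e^{\lambda x_1}\cos(\lambda z)\), where
\(X=(x_1,\dots,x_\ell)\), \(\lambda\) is large, and \(\eta\) is exponentially small
in \(\lambda\). Its cycles are the boundaries of implicitly defined holes, and the
main work is to show that these boundaries are spheres. That step takes sign
estimates on a cylinder, a Hessian bound, a curve of slicewise minimizers, and a
radial parametrization that collapses at both ends.

We avoid that step by choosing the spheres first and the function afterwards.
Take disjoint round spheres in \(\R_x\times\R^\ell_z\) with centers on
\(\{x=0\}\), and let \(P\) be the product of their defining quadratics. Let \(h\)
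be a harmonic polynomial that agrees with \(P\) on \(\{x=0\}\), and put
\begin{align*}
    u=xy-\eps h(x,z).
\end{align*}
On the spheres \(h\) is divisible by \(x\), so there the equation \(u=0\) can be
solved for \(y\). Over the centers it has no solution. Thus the spheres lift to
independent cycles in the nodal set. Since \(\partial_yu=x\), regularity needs
checking only on \(\{x=0\}\), where \(u=-\eps P\). All of this holds for every
\(\eps>0\). We take \(\eps\) small only to bring the cycles into \(B_{1/2}(0)\) and
the frequency close to \(2\).

Two ideas come from \cite{Koirala}: bounding the frequency by staying close to a
degenerate harmonic quadratic, and detecting cycles by projecting to a punctured
Euclidean space. The shape of \(u\) also has precedents. Simon's example
\(xy+f(z)^2\) solves an elliptic equation with smooth variable coefficients and
can have a complicated critical set; see \cite{HHHN} and the account in
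\cite[Section~1]{KZ}. After a polynomial change of variables, our nodal set has
the form \(xy=p(z)\). In affine algebraic geometry such hypersurfaces generalize
the Danielewski surfaces, and their projection to \((x,z)\)-space is known as an
affine modification \cite[Section~4]{KaZa}. The proof below uses no result from
these papers.

\section{Proof of the main theorem}

We use coordinates
\((x,y,z,w)\in\R\times\R\times\R^\ell\times\R^{n-\ell-2}\), where the last factor
may be trivial. In the open ball \(\{x^2+|z|^2<1/4\}\subset\R^{\ell+1}\), choose
\(2m\) pairwise disjoint closed balls \(D_j\) with a common radius \(r>0\) and with
centers \(a_j=(0,c_j)\) on the hyperplane \(\{x=0\}\). Put
\(S_j\coloneqq\partial D_j\) and
\begin{equation}\label{eq:P}
    P(x,z)\coloneqq\prod_{j=1}^{2m}\bigl(x^2+|z-c_j|^2-r^2\bigr),
    \qquad
    p(z)\coloneqq P(0,z).
\end{equation}
The zero set of \(P\) is the union of the spheres \(S_j\). Extend \(p\) by the
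classical Cauchy--Kovalevskaya series
\begin{equation}\label{eq:h}
    h(x,z)\coloneqq\sum_{k\ge0}\frac{(-1)^kx^{2k}}{(2k)!}\,\Delta_z^kp(z).
\end{equation}
The sum is finite because \(p\) is a polynomial. We have \(h(0,z)=p(z)\), and
termwise differentiation gives \(\partial_x^2h=-\Delta_zh\). Hence
\begin{equation}\label{eq:u}
    u_\eps(x,y,z,w)\coloneqq xy-\eps h(x,z)
\end{equation}
is a harmonic polynomial on \(\R^n\).

\subsection{Frequency and regularity}

For \(u=u_\eps\), both integrals in \eqref{eq:frequency} are polynomials in
\(\eps\), and the denominator is positive at \(\eps=0\). Therefore
\begin{equation}\label{eq:limit}
    \lim_{\eps\to0}\mathcal N_1(u_\eps)=\mathcal N_1(xy)=2.
\end{equation}

\begin{lemma}\label{lem:regular}
    If \(\eps>0\), then \(u_\eps\) and \(\nabla u_\eps\) have no common zero in
    \(\R^n\).
\end{lemma}

\begin{proof}
    At a common zero we would have \(x=\partial_yu_\eps=0\). Since
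    \(u_\eps=-\eps p(z)\) on \(\{x=0\}\), it would follow that \(p(z)=0\) and
    \(\nabla p(z)=0\). But the spheres are disjoint, so at a zero of \(p\) exactly
    one factor \(|z-c_j|^2-r^2\) vanishes. Its gradient \(2(z-c_j)\) is nonzero
    there, and so \(\nabla p(z)\ne0\).
\end{proof}

\subsection{Independent lifted spheres}

Write \(Z_\eps\coloneqq\{u_\eps=0\}\cap B_{1/2}(0)\).

\begin{lemma}\label{lem:betti}
    If \(\eps>0\) is small enough, then \(b_\ell(Z_\eps)\ge2m\).
\end{lemma}

\begin{proof}
    The polynomial \(h-P\) vanishes on \(\{x=0\}\), so \(h=P+xg\) for some
    polynomial \(g(x,z)\). Thus
    \begin{align*}
        u_\eps=x(y-\eps g)-\eps P,
    \end{align*}
    and \(u_\eps\) vanishes on each graph
    \begin{align*}
        \Gamma_j\coloneqq\{(x,\eps g(x,z),z,0):(x,z)\in S_j\}.
    \end{align*}
    Since \(S_j\) is a compact subset of \(\{x^2+|z|^2<1/4\}\) and \(g\) does not
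    depend on \(\eps\), all the \(\Gamma_j\) lie in \(Z_\eps\) when \(\eps\) is small.

    Let \(\pi(x,y,z,w)\coloneqq(x,z)\). On \(\pi^{-1}(a_j)\) we have
    \(u_\eps=-\eps P(a_j)\ne0\), so \(\pi\) restricts to a map
    \begin{align*}
        \pi:Z_\eps\longrightarrow
        \Omega\coloneqq\R^{\ell+1}\setminus\{a_1,\dots,a_{2m}\}.
    \end{align*}
    It sends \(\Gamma_j\) homeomorphically onto \(S_j\). The spheres \(S_j\) bound
    disjoint balls, one around each puncture, so their classes form a basis of
    \(H_\ell(\Omega;\mathbb F)\cong\mathbb F^{2m}\). Hence the \(2m\) classes
    \([\Gamma_j]\) are linearly independent in \(H_\ell(Z_\eps;\mathbb F)\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Take \(u_{m,\ell}=u_\eps\) with \(\eps=\eps(n,\ell,m)>0\) small. Then
    \eqref{eq:limit} gives (i), Lemma~\ref{lem:regular} gives (ii), and
    Lemma~\ref{lem:betti} gives (iii).
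\end{proof}

We end with two complements, neither of which is needed for the theorem.

\begin{remark}
    A single polynomial can serve for all \(\ell\) at once. Choose \(2m(n-2)\)
    disjoint intervals \([t_j-r,t_j+r]\subset(-1/2,1/2)\), and give them labels
    \(\ell_j\in\{1,\dots,n-2\}\), using each label \(2m\) times. For
    \(z\in\R^{n-2}\), replace the product in \eqref{eq:P} by
    \begin{align*}
        P(x,z)=\prod_j\Bigl(x^2+(z_1-t_j)^2+\sum_{i=2}^{\ell_j}z_i^2-r^2\Bigr),
    \end{align*}
    and define \(p,h,g,u_\eps\) as before. The \(j\)th factor is positive unless
    \(z_1\) lies in the \(j\)th interval. Hence no two factors vanish together,
    and the proofs of (i) and (ii) carry over. Given \(\ell\), let
    \(z_{\ell+1},\dots,z_{n-2}\) play the role of \(w\). The factors with label
    \(\ell\) cut out \(2m\) round spheres in \((x,z_1,\dots,z_\ell)\)-space, which
    bound disjoint balls. These spheres lift to the nodal set by setting \(w=0\)
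    and \(y=\eps g\), and \(u_\eps=-\eps P\ne0\) everywhere over their centers. So
    (iii) follows as in Lemma~\ref{lem:betti}.
\end{remark}

\begin{remark}
    The closing remark of \cite{Koirala} treats the regularized Betti numbers of
    \cite{LL}. These are computed from the sets
    \begin{align*}
        \Sigma_{s,\theta}\coloneqq
        \{V\in B_{1/2}(0):u(V)^2+s^2\theta^2|V|^2=\theta^2\}
    \end{align*}
    as \(s,\theta\to0^+\). The same reasoning applies to our \(u=u_\eps\). If
    \(\theta<\eps\min_j|P(a_j)|\), then \(\pi(\Sigma_{s,\theta})\subset\Omega\). By
    Lemma~\ref{lem:regular} and the implicit function theorem, for small \(s\) and
    \(\theta\) a uniformly small continuous displacement along \(\nabla u\) carries
    the compact set \(\Gamma_j\) into
    \(\{u=\theta\sqrt{1-s^2|V|^2}\}\cap B_{1/2}(0)\subset\Sigma_{s,\theta}\). The
    projection of the displaced cycle is homotopic to \(S_j\) in \(\Omega\), so
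    \(b_\ell(\Sigma_{s,\theta})\ge2m\) as well.
\end{remark}

\end{document}
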